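# On the Spectral Norm of Heavy Tailed Random Tensors: A Short Proof, with Applications to Rank-One Spikes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Auddy and Yuan that bounds the spectral norm of a $p$th order random tensor in terms of the moments of its entries. The proof takes one union bound and integrates it over a threshold. It needs no symmetrization, chaining or concentration of measure. It recovers their upper bounds, with the same probabilities and a smaller logarithmic factor. We prove the accompanying lower bounds wherever they are true, and show that they fail for moments of order strictly between $4$ and $4(p-1)$. Guarantees for estimating a rank-one spike follow by brief arguments.

## 1 Introduction

Low rank approximation is a common first step in the analysis of multiway data, and its accuracy is governed by the spectral norm of the noise. The basic example is the spiked model of Richard and Montanari (2014),
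$$
\mathscr X=\lambda\,\mathbf u_1\otimes\cdots\otimes\mathbf u_p+\mathscr E. \tag{1}
$$
Here the $\mathbf u_k\in\mathbb R^d$ are unit vectors, and $\mathscr E$ has independent centered entries $E_{\mathbf i}$, $\mathbf i\in[d]^p$. The relevant norm is
$$
\|\mathscr E\|=\max_{\|\mathbf x_k\|\le1}\langle\mathscr E,\mathbf x_1\otimes\cdots\otimes\mathbf x_p\rangle .
$$

Auddy and Yuan (2021), hereafter [AY], studied this model for iid entries with variance $\sigma^2$ and a finite $\alpha$th moment. Their analysis of the tensor SVD and of power iteration rests on one main result, stated in two ranges as their Theorems 2.1 and 2.2. Put
$$
\gamma=\tfrac12\ \text{ if }2\le\alpha<4,\qquad \gamma=\tfrac14\ \text{ if }\alpha\ge4 .
$$
The result says that, with probability at least $1-d^{1-\gamma\alpha}$,
$$
\|\mathscr E\|\le C_p\sigma\Big[\sqrt{d\log d}+d^{\frac{p-1}{\alpha}+\gamma}(\log d)^{3/2}\Big]. \tag{2}
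$$
Our purpose is to prove (2) from first principles in about a page.

The original proof follows Latała (2005) and Nguyen, Drineas and Tran (2015). It introduces Gaussian multipliers, cuts test vectors into dyadic pieces, and applies Gaussian concentration and an entropy estimate at every scale. It then uses the Khintchine and Rosenthal inequalities, followed by Talagrand's inequality.

Later work offers other routes. Boedihardjo (2024) combines Gaussian comparison, Maurey's method and generic chaining. Lucca and Pesenti (2026) add a decomposition of a selector process, and show that $\mathbb E\|\mathscr E\|$ has order $\sigma\sqrt d+\mathbb E\max|E_{\mathbf i}|$ when $\alpha>2$. Dai and Wang (2026) treat arbitrary Gaussian variance profiles by generic chaining. Lin and Lu (2026) compare $\mathbb E\|\mathscr E\|$ with the expected largest fiber norm for every centered iid law. They separate small from large summands, analyze a maximizer, prune its coordinates iteratively, round the survivors, and apply Bennett's inequality. The 2026 results remove logarithmic factors that we keep. Our contribution is the simplicity of the proof.

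The idea is to divide each summand by the square of the smallest test coordinate it involves. A union bound controls the reweighted sum by the number of nonzero coordinates. We apply that one bound to every thresholded version of a test vector and integrate over the threshold. The integration cancels the weights and turns the number of coordinates into the squared Euclidean norm. All scales are thus handled at once.

Several ingredients have precedents. Grouping summands by their smallest coordinate occurs in the dyadic proofs above. Reciprocal squared coordinates, and the fiber estimate (7) below, appear in Lin and Lu (2026), whose argument is the closest to ours. Integration over level sets, familiar from Cheeger's inequality, here replaces their selection and pruning. Our scalar inequality is that of Catoni (2012), used in a self-normalized form as in Bercu and Touati (2008) and Delyon (2009).

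Section 2 states the norm bounds and their consequence for the tensor SVD. Sections 3 and 4 treat polynomial time estimators, and Section 5 concludes. Proofs are collected in Section 6, where the main theorem needs only Sections 6.1 and 6.2.

Throughout, $p,d\ge2$, and $C_p$ denotes a constant depending only on $p$. "With high probability" means with probability tending to one as $d\to\infty$, for fixed $p$ and a fixed entry law.

## 2 Random Tensors and the Tensor SVD

### 2.1 Bounds on the Spectral Norm

The upper bounds all come from one inequality, which does not require identical distributions.

**Theorem 2.1.** *Let $\mathscr E$ have independent centered entries with variances at most $\sigma^2$. For any $\tau\ge\sigma$ and $0<\delta<1$, with probability at least $1-2\delta-\mathbb P(\max_{\mathbf i}|E_{\mathbf i}|>\tau)$,*
$$
\|\mathscr E\|\le C_p\Big[\sigma\sqrt{d\log d}+\tau\sqrt{\log d\cdot\log(d/\delta)}\Big].
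$$

Choosing $\tau$ and $\delta$ gives the main theorem. In almost sure statements, $\mathscr E$ is the $[d]^p$ corner of one infinite array, as in the proofs of [AY].

**Theorem 2.2.** *Let the entries be independent copies of a centered variable $E$ with variance $\sigma^2>0$. Let $\alpha\ge2$ and $\kappa=\mathbb E|E/\sigma|^\alpha$.*

*(i) If $\kappa<\infty$, then for every $d$, with probability at least $1-d^{1-\gamma\alpha}$,*
$$
\|\mathscr E\|\le C_p\sigma\Big[\sqrt{d\log d}+\sqrt\alpha\,\kappa^{1/\alpha}d^{\frac{p-1}{\alpha}+\gamma}\log d\Big].
$$
*In particular, (2) holds with this probability once $\log d\ge\alpha\kappa^{2/\alpha}$.*

*(ii) If $\kappa<\infty$, then $\|\mathscr E\|\le C_p\sigma[\sqrt{d\log d}+d^{p/\alpha}\log d]$ with high probability.*

*(iii) Almost surely, $\liminf_d\|\mathscr E\|/\sqrt d\ge\sigma$. If $\kappa=\infty$, then also $\limsup_d\|\mathscr E\|/d^{p/\alpha}=\infty$ almost surely.*

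For $\alpha<4$ the first term of (2) is absorbed by the second, which gives the form in [AY, Theorem 2.2]. Since $C_p$ depends only on $p$, the bound (2) has to be read for $d$ large in terms of the law. Indeed, let $E$ equal $\pm d^{p/2}$ with total probability $d^{-p}$, and zero otherwise. Then $\sigma=1$, yet $\|\mathscr E\|\ge d^{p/2}$ with probability at least $1-1/e$.

The converse in [AY] asserts that $\kappa=\infty$ forces $\|\mathscr E\|\gtrsim d^{p/\alpha}$ when $\alpha<4$, and
$$
\|\mathscr E\|\gtrsim d^{\max\{\frac12,\ \frac{p-1}{\alpha}+\frac14\}} \tag{3}
$$
when $\alpha\ge4$. It is argued there for infinitely many $d$. Part (iii) proves it in that sense for $\alpha\le4$ and for $\alpha\ge4(p-1)$. In the remaining range it is false.

**Proposition 2.3.** *Let $4<\alpha<4(p-1)$, and let $E$ be symmetric with $\mathbb P(|E|>x)=x^{-\alpha}$ for $x\ge1$. Then $\mathbb E|E|^\alpha=\infty$, but $\|\mathscr E\|=o(d^{(p-1)/\alpha+1/4})$ almost surely.*

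The derivation of (3) uses a lower bound of order $t^{-\alpha/2}$, uniform in $d$, for the tail of $d^{-1/2}\sum_{j\le d}(E_j^2-1)$. For Pareto entries that tail carries a further factor $d^{1-\alpha/4}$. Parts (ii) and (iii) show that, up to logarithms, the critical moment for norm $\sqrt d$ is $2p$, in agreement with the later work cited above.

### 2.2 Accuracy of the Tensor SVD

In the estimation results, the noise in (1) is iid with mean zero, variance one and a finite $\alpha$th moment. The tensor SVD maximizes $\langle\mathscr X,\mathbf x_1\otimes\cdots\otimes\mathbf x_p\rangle$ over unit vectors.

**Theorem 2.4.** *If $\alpha\ge2$ and $\lambda\ge C_p[\sqrt{d\log d}+d^{p/\alpha}\log d]$, then with high probability*
$$
\max_k\sin\angle(\hat{\mathbf u}_k^{\rm SVD},\mathbf u_k)\le C_p\sqrt d/\lambda .
$$

For every $\alpha$, this signal requirement is of no larger order than that of [AY, Theorem 2.3]. Applied to the law in Proposition 2.3, it also shows that the first assertion of [AY, Theorem 2.4], which relies on (3), cannot hold.

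## 3 Power Iteration from a Spectral Start

Let $\mathsf{Mat}_k(\mathscr X)$ be the $d\times d^{p-1}$ unfolding along mode $k$, and start from its leading left singular vector $\mathbf x_k$. Then repeat, simultaneously for all $k$, the update
$$
\mathbf x_k\leftarrow\frac{\mathscr X\times_{j\ne k}\mathbf x_j}{\|\mathscr X\times_{j\ne k}\mathbf x_j\|}. \tag{4}
$$
This is the procedure of [AY, Theorem 3.3], and we recover its guarantee.

**Theorem 3.1.** *Let $\alpha>4$ and $\lambda\ge C_pd^{p/4}$. After $\lceil\log(2+\|\mathscr X\|_{\rm HS})\rceil$ updates, $\max_k\sin\angle(\mathbf x_k,\mathbf u_k)\le C_p\sqrt d/\lambda$ with high probability.*

## 4 Tractable Estimation under a Second Moment

For heavier tails we follow the plan of [AY, Section 4]: a robust start, then one update on independent data. Two changes shorten the analysis. The fibers are not grouped, and the tensor is split along two modes, so that the final step is linear in fresh noise.

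Fix $k$ and two other modes $l\ne m$. Draw independent uniformly random subsets $A,B\subset[d]$. Given a block of $\mathscr X$ and a mode $j$, let $\mathbf X_c$ denote the block's mode-$j$ fibers, and form
$$
\hat{\mathbf V}=\frac1\theta\sum_c\psi\big(\theta\,\mathrm{off}(\mathbf X_c\mathbf X_c^\top)\big),\qquad \psi(y)=\mathrm{sign}(y)\log(1+|y|+y^2/2).
$$
Here $\mathrm{off}$ sets the diagonal to zero, $\psi$ acts on eigenvalues, and $\theta=K\log d/\lambda^2$ for a constant $K$. As in [AY, Theorem 4.1], the tuning depends on $\lambda$.

Let $\mathbf v_j$ be the leading eigenvector of $\hat{\mathbf V}$, padded with zeros. Use the block $\{i_l\in A,\ i_m\notin B\}$ for $j\ne k,m$, and the block $\{i_l\notin A,\ i_m\in B\}$ for $j=m$. Finally, take $\hat{\mathbf u}_k\propto\mathscr X\times_{j\ne k}\mathbf v_j$.

**Theorem 4.1.** *Let $p\ge3$, $\alpha\ge2$ and $r\ge1$. There are constants $K,C_1,C_2$ with the following property. For large $d$, if $\lambda\ge C_1d^{p/4}(\log d)^{1/4}$ and $\max_k\|\mathbf u_k\|_\infty\le1/\log d$, then for all $0<t<1$,*
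$$
\mathbb P\Big\{\max_k\sin\angle(\hat{\mathbf u}_k,\mathbf u_k)>\frac{C_2\sqrt d}{\lambda t}\Big\}\le t^\alpha+d^{-r}.
$$

The event is empty unless $t>C_2\sqrt d/\lambda$. So when $\lambda$ is polynomial in $d$, a large $r$ lets us absorb $d^{-r}$ by doubling $C_2$, which gives [AY, Theorem 4.3] for $p\ge3$. We do not remove this term for superpolynomial $\lambda$. A similar term, coming from the initialization, is implicit in the original argument.

## 5 Concluding Remarks

The norm bound reduces to a scalar inequality, a count of grid points and an integral. Moments play no further role than to control the variance and the largest entry. The price is a logarithmic factor, which the theorem of [AY] already contains. Removing it calls for finer arguments, such as those of Lucca and Pesenti (2026) or Lin and Lu (2026).

## 6 Proofs

### 6.1 A Self-Normalized Bound

A *fiber* is a set of $d$ indices obtained by fixing all but one component of $\mathbf i$.

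**Lemma 6.1.** *Let $\mathscr E$ have independent centered entries with finite variances. Put*
$$
w_{\mathbf i}=E_{\mathbf i}^2+\mathbb EE_{\mathbf i}^2,\qquad R=\max_{\text{fibers }F}\sum_{\mathbf i\in F}w_{\mathbf i},\qquad M=\max_{\mathbf i}w_{\mathbf i}.
$$
*For any fixed $a,b>0$ and $0<\delta<1$, with probability at least $1-\delta$,*
$$
\|\mathscr E\|\le\frac{pR}{a}+4pa\log(2pd)+\frac Mb+2b\log(e/\delta).
$$

*Proof.* For $x=(\mathbf x_1,\dots,\mathbf x_p)$, write $x_{\mathbf i}=\prod_kx_{k,i_k}$ and $\mathscr E(x)=\sum_{\mathbf i}E_{\mathbf i}x_{\mathbf i}$. Let $|x|_0$ be the number of nonzero coordinates $x_{k,j}$.

Let $\mathcal G$ be the set of $x$ with every $\|\mathbf x_k\|\le1$ and every coordinate a multiple of $1/(2p\sqrt d)$. Rounding coordinates toward zero moves each $\mathbf x_k$ by at most $1/(2p)$. By multilinearity it changes $\mathscr E(x)$ by at most $\|\mathscr E\|/2$. Hence $\|\mathscr E\|\le2\max_{x\in\mathcal G}\mathscr E(x)$.

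**The union bound.** For real $y$,
$$
e^{y-y^2/2}\le\frac1{1-y+y^2/2}\le1+y+y^2/2,
$$
because $e^s\ge1+s$ and $(1-y+y^2/2)(1+y+y^2/2)=1+y^4/4$. Taking $y=cE_{\mathbf i}$ and averaging gives $\mathbb E\exp(cE_{\mathbf i}-c^2w_{\mathbf i}/2)\le1$ for every real $c$. Define
$$
\omega(s)=\min\{as^2,b\},\qquad \omega_{\mathbf i}=\min_k\omega(x_{k,i_k}),\qquad
Z(x)=\sum_{\mathbf i:\,x_{\mathbf i}\ne0}\Big(\frac{E_{\mathbf i}x_{\mathbf i}}{\omega_{\mathbf i}}-\frac{w_{\mathbf i}x_{\mathbf i}^2}{2\omega_{\mathbf i}^2}\Big).
$$
By independence, $\mathbb Ee^{Z(x)}\le1$ for each $x$. Each of the $pd$ coordinates has at most $4p\sqrt d$ nonzero values. So, with $\Lambda=2\log(2pd)$,
$$
\mathbb E\sum_{x\in\mathcal G}e^{Z(x)-\Lambda|x|_0}\le\big(1+4p\sqrt d\,e^{-\Lambda}\big)^{pd}\le e .
$$
By Markov's inequality, with probability at least $1-\delta$,
$$
Z(x)\le\Lambda|x|_0+\log(e/\delta)\qquad\text{for all }x\in\mathcal G. \tag{5}
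$$

**The integration.** Assume (5) and fix $x\in\mathcal G$. Let $x^t\in\mathcal G$ be obtained by setting to zero every coordinate with $\omega(x_{k,j})\le t$. An index $\mathbf i$ contributes to $Z(x^t)$ exactly when $t<\omega_{\mathbf i}$, and it then contributes the same term as to $Z(x)$. Therefore
$$
\int_0^bZ(x^t)\,dt=\mathscr E(x)-\frac12\sum_{x_{\mathbf i}\ne0}\frac{w_{\mathbf i}x_{\mathbf i}^2}{\omega_{\mathbf i}},
\qquad
\int_0^b|x^t|_0\,dt=\sum_{k,j}\omega(x_{k,j})\le pa .
$$
Applying (5) to $x^t$ and integrating, we get
$$
\mathscr E(x)\le\frac12\sum_{x_{\mathbf i}\ne0}\frac{w_{\mathbf i}x_{\mathbf i}^2}{\omega_{\mathbf i}}+pa\Lambda+b\log(e/\delta). \tag{6}
$$
Finally, $1/\omega_{\mathbf i}\le b^{-1}+a^{-1}\sum_kx_{k,i_k}^{-2}$. Summing first over $i_k$ in the $k$th term,
$$
\sum_{x_{\mathbf i}\ne0}\frac{w_{\mathbf i}x_{\mathbf i}^2}{\omega_{\mathbf i}}\le\frac Mb+\frac1a\sum_k\sum_{\mathbf i}w_{\mathbf i}\prod_{l\ne k}x_{l,i_l}^2\le\frac Mb+\frac{pR}a. \tag{7}
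$$
Insert (7) into (6), maximize over $\mathcal G$, and multiply by two. ∎

### 6.2 Bounds on the Spectral Norm

*Proof of Theorem 2.1.* Scale so that $\sigma=1$. The variables $U_{\mathbf i}=\tau^{-2}E_{\mathbf i}^2\mathbf 1\{|E_{\mathbf i}|\le\tau\}$ lie in $[0,1]$, so $\mathbb Ee^{U_{\mathbf i}}\le1+2\mathbb EU_{\mathbf i}\le e^{2/\tau^2}$. There are $pd^{p-1}$ fibers. By Markov's inequality, with probability at least $1-\delta$, each of them satisfies
$$
\sum_{\mathbf i\in F}U_{\mathbf i}\le2d/\tau^2+\log(pd^{p-1}/\delta).
$$
If also $\max|E_{\mathbf i}|\le\tau$, then $M\le2\tau^2$ and $R\le R_0:=3d+\tau^2\log(pd^{p-1}/\delta)$. Lemma 6.1, with $a=\sqrt{R_0/\log(2pd)}$ and $b=\tau/\sqrt{\log(e/\delta)}$, now gives
$$
\|\mathscr E\|\le5p\sqrt{R_0\log(2pd)}+4\tau\sqrt{\log(e/\delta)}
$$
outside a further event of probability at most $\delta$. This implies the stated bound. ∎

*Proof of Theorem 2.2.* Again take $\sigma=1$.

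(i) Use $\tau=(2\kappa)^{1/\alpha}d^{(p-1)/\alpha+\gamma}$ and $\delta=d^{1-\gamma\alpha}/4$ in Theorem 2.1. Then
$$
\mathbb P(\max|E_{\mathbf i}|>\tau)\le\kappa d^p\tau^{-\alpha}=d^{1-\gamma\alpha}/2,\qquad \log(d/\delta)\le2\alpha\log d .
$$

(ii) Use $\tau=d^{p/\alpha}$ and $\delta=1/d$. Since $|E|^\alpha$ is integrable, $d^p\,\mathbb P(|E|^\alpha>d^p)\to0$.

(iii) The norm dominates the Euclidean length of any fiber, so the first claim is the strong law of large numbers. For the second, list the entries so that, for each $d$, the first $d^p$ form the corner $[d]^p$. If $\kappa=\infty$, then $\sum_n\mathbb P(|E|>Ln^{1/\alpha})=\infty$ for every $L$. By the second Borel–Cantelli lemma, almost surely the $n$th entry exceeds $Ln^{1/\alpha}$ in absolute value for infinitely many $n$. For such $n$ and $d=\lceil n^{1/p}\rceil$, we have $\|\mathscr E\|\ge L(d/2)^{p/\alpha}$. Let $L\to\infty$ through the integers. ∎

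*Proof of Proposition 2.3.* The range of $\alpha$ allows us to choose $\beta$ with
$$
\max\{1/2,\ p/\alpha\}<\beta<(p-1)/\alpha+1/4 .
$$
Theorem 2.1, with $\tau=d^\beta$ and $\delta=1/d$, gives $\|\mathscr E\|=O(d^\beta\log d)$ outside an event of probability at most $2/d+d^{p-\alpha\beta}$. These probabilities are summable along $d=2^n$, and $\|\mathscr E\|$ is nondecreasing in $d$. Hence $\|\mathscr E\|=O(d^\beta\log d)$ almost surely. ∎

### 6.3 Tensor SVD and Power Iteration

Put $g=\max_k\|\mathscr E\times_{j\ne k}\mathbf u_j\|$. We first check that $g\le3\sqrt d$ with high probability. Given $\varepsilon>0$, truncate and center to write $E=E'+E''$, with $E'$ bounded, $\operatorname{Var}E'\le1$ and $\operatorname{Var}E''\le\varepsilon$. The contraction of the first part has independent coordinates with variance at most one and bounded fourth moments. By Chebyshev's inequality, its length is at most $2\sqrt d$ with high probability. The contraction of the second part has length exceeding $\sqrt d$ with probability at most $\varepsilon$, which is arbitrary.

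We shall also use the elementary bound, for a unit vector $\mathbf u$,
$$
\sin\angle(s\mathbf u+\boldsymbol\xi,\mathbf u)\le\|\boldsymbol\xi\|/|s|. \tag{8}
$$

**Lemma 6.2.** *Suppose that $\lambda\ge p2^{p+3}\|\mathscr E\|$ and $\rho=\max_k\sin\angle(\mathbf x_k,\mathbf u_k)\le1/2$ for unit vectors $\mathbf x_k$. After the update (4), the new value satisfies $\rho'\le\rho/4+2^pg/\lambda\le1/2$.*

*Proof.* Choose signs so that $\langle\mathbf x_j,\mathbf u_j\rangle\ge1/2$ and $\|\mathbf x_j-\mathbf u_j\|\le2\rho$. Then $\mathscr X\times_{j\ne k}\mathbf x_j=s\mathbf u_k+\boldsymbol\xi$, where $s\ge2^{-p}\lambda$ and $\boldsymbol\xi=\mathscr E\times_{j\ne k}\mathbf x_j$. Replacing one factor at a time gives $\|\boldsymbol\xi\|\le g+2p\rho\|\mathscr E\|$. Apply (8), and use $g\le\|\mathscr E\|$ for the last inequality. ∎

*Proof of Theorem 2.4.* By Theorem 2.2(ii), $\lambda\ge p2^{p+3}\|\mathscr E\|$ with high probability. Comparing the maximizer with the truth gives
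$$
\lambda\prod_k|\langle\hat{\mathbf u}_k^{\rm SVD},\mathbf u_k\rangle|\ge\lambda-2\|\mathscr E\|,
$$
so $\rho\le1/2$. The maximizer is a fixed point of (4). Lemma 6.2 therefore yields $\rho\le2^{p+1}g/\lambda$. ∎

*Proof of Theorem 3.1.* For $p=2$ the starting point is the SVD itself, and $\|\mathscr E\|\le3\sqrt d$ with high probability under a finite fourth moment (Yin, Bai and Krishnaiah, 1988). The preceding proof then applies.

Let $p\ge3$, and put $\mathbf W=\mathsf{Mat}_k(\mathscr E)\mathsf{Mat}_k(\mathscr E)^\top-d^{p-1}I$. Chen and Pan (2012) prove that, for a $d\times n$ matrix $\mathbf N$ of iid standardized entries with finite fourth moment,
$$
\lambda_{\max}(\mathbf N\mathbf N^\top-nI)/(2\sqrt{dn})\to1\quad\text{almost surely, as }d\to\infty,\ d/n\to0 .
$$
Also, $\mathbf u_k^\top\mathbf W\mathbf u_k$ is centered with variance $O(d^{p-1})$. Compare the quadratic form of $\mathsf{Mat}_k(\mathscr X)\mathsf{Mat}_k(\mathscr X)^\top$ at its leading eigenvector $\mathbf x_k$ and at $\mathbf u_k$. With high probability,
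$$
\lambda^2\sin^2\angle(\mathbf x_k,\mathbf u_k)\le4\lambda g+\lambda_{\max}(\mathbf W)-\mathbf u_k^\top\mathbf W\mathbf u_k\le12\lambda\sqrt d+4d^{p/2}.
$$
So the start has $\rho\le1/2$ when $\lambda\ge5d^{p/4}$ and $d$ is large.

Theorem 2.2(ii) gives $\|\mathscr E\|=o(d^{p/4})$ with high probability. By Lemma 6.2, $T$ updates leave $\rho\le4^{-T}+2^{p+1}g/\lambda$. Since $\|\mathscr X\|_{\rm HS}\ge\lambda/2$, the stated number of updates makes $4^{-T}\le2/\lambda$. ∎

### 6.4 The Robust Estimator

*Proof of Theorem 4.1.* Like [AY], we use the following inequality of Minsker (2018, Section 3). If the $\mathbf Y_c$ are independent symmetric matrices of size at most $d$, and $\nu=\|\sum_c\mathbb E\mathbf Y_c^2\|$, then for $\theta,z>0$,
$$
\mathbb P\Big\{\Big\|\sum_c\big(\theta^{-1}\psi(\theta\mathbf Y_c)-\mathbb E\mathbf Y_c\big)\Big\|>\frac{\theta\nu}2+\frac z\theta\Big\}\le2de^{-z}. \tag{9}
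$$

By Hoeffding's inequality, the squared lengths of $\mathbf u_l$ on $A$ and of $\mathbf u_m$ on $B$ lie in $[1/4,3/4]$, except with probability at most $4e^{-(\log d)^2/8}$. Condition on such $A$ and $B$.

Consider one of the two starting blocks and a mode $j$. Its fibers are $\mathbf X_c=\mathbf s_c+\mathbf e_c$, with noise $\mathbf e_c$ and signal $\mathbf s_c=\lambda h_c\tilde{\mathbf u}$. Here $\tilde{\mathbf u}$ is the restriction of $\mathbf u_j$ to the block, and
$$
|h_c|\le1/\log d,\qquad \|\mathbf h\|\le1,\qquad \|\mathbf h\|\,\|\tilde{\mathbf u}\|\ge1/4 .
$$
Write
$$
\mathbf Y_c=\mathrm{off}(\mathbf X_c\mathbf X_c^\top)=\mathrm{off}(\mathbf s_c\mathbf s_c^\top)+\mathrm{off}(\mathbf s_c\mathbf e_c^\top+\mathbf e_c\mathbf s_c^\top)+\mathrm{off}(\mathbf e_c\mathbf e_c^\top).
$$
The last two terms are centered. The expected squares of the three terms have norms at most $\|\mathbf s_c\|^4$, $4d\|\mathbf s_c\|^2$ and $d$. The first two bounds come from Hilbert–Schmidt norms. The third holds because $\mathbb E\,\mathrm{off}(\mathbf e_c\mathbf e_c^\top)^2=(n-1)I$ for fibers of length $n$. Consequently,
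$$
\nu\le3\big(\lambda^4/\log^2d+4d\lambda^2+d^p\big),\qquad
\Big\|\sum_c\mathbb E\mathbf Y_c-\lambda^2\|\mathbf h\|^2\tilde{\mathbf u}\tilde{\mathbf u}^\top\Big\|\le\lambda^2/\log^2d .
$$

Take $z=(r+2)\log d$, $K=200(r+2)$ and $C_1^4=600K$. Since $p\ge3$, we have $d\log d=o(\lambda^2)$. For large $d$, (9) then gives
$$
\big\|\hat{\mathbf V}-\lambda^2\|\mathbf h\|^2\tilde{\mathbf u}\tilde{\mathbf u}^\top\big\|\le\lambda^2/100
$$
except with probability at most $2d^{-r-1}$. The rank-one matrix has norm at least $\lambda^2/16$. The Davis–Kahan theorem gives $\sin\angle(\mathbf v_j,\tilde{\mathbf u})\le1/2$, and hence $|\langle\mathbf v_j,\mathbf u_j\rangle|\ge1/4$. The failure probabilities so far, summed over $j$ and $k$, total at most $d^{-r}$ for large $d$.

Now $\mathscr X\times_{j\ne k}\mathbf v_j=s\mathbf u_k+\boldsymbol\xi$ with $|s|\ge4^{-p}\lambda$. The vector $\boldsymbol\xi$ involves only the noise in the block $\{i_l\in A,\ i_m\in B\}$, which is independent of the $\mathbf v_j$. Given the $\mathbf v_j$, each coordinate of $\boldsymbol\xi$ is a combination of independent entries with coefficients of unit Euclidean norm. The Marcinkiewicz–Zygmund and Minkowski inequalities give
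$$
\mathbb E\|\boldsymbol\xi\|^\alpha\le C_\alpha d^{\alpha/2}\,\mathbb E|E|^\alpha .
$$
Markov's inequality, (8) and a union bound over $k$ finish the proof. ∎
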